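\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{IvThm}{Ivashkovich's Theorem}
\newtheorem*{IvQ}{Question}
\newtheorem*{MainThm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Domains of existence of mappings into compact manifolds]
{Domains of existence of holomorphic mappings into compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32H04, 32D15; Secondary 32D26, 32J18}
\keywords{Holomorphic extension, Riemann domain, non-K\"ahler manifold.}

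\begin{document}

\begin{abstract}
Let $D$ be a Riemann domain over a Stein manifold which is polyhedral, that
is, described by the signs of finitely many finite sums
$\sum\pm|F_k|^2$ with holomorphic $F_k$. We show that $D$ is the exact
domain of existence of a holomorphic embedding into a compact complex
manifold. No convexity is assumed. The result applies to every
semialgebraic domain in $\C^n$, to a neighborhood of any compact subset of
any Riemann domain over $\C^n$, and to the two-sheeted cover of
$\Delta^2\setminus\R^2$. The last case answers a question of Ivashkovich.
The sheets of this cover can already be separated by a mapping into a
compact threefold, and three is the least possible dimension.
\end{abstract}

\maketitle

\section{Introduction}

For K\"ahler targets, the continuation of holomorphic mappings is governed
by the following result from \cite{iv1}.

\begin{IvThm}
Let $D$ be a Riemann domain over a Stein manifold and let $X$ be a compact
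K\"ahler manifold. Then every meromorphic mapping from $D$ to $X$ extends
meromorphically to the envelope of holomorphy of $D$.
\end{IvThm}

Thus the domain of existence of such a mapping is pseudoconvex, and two
sheets of $D$ which are identified in the envelope cannot be told apart by
the mapping.

The K\"ahler hypothesis is needed, as the projection of
$\C^2\setminus\{0\}$ onto a Hopf surface shows. If $X$ carries a
plurinegative metric form, as every compact surface does, then an extension
theorem still holds outside a small exceptional set \cite{iv2}. For
general compact threefolds, Kato \cite{ka} gave examples with much larger
singular sets. These examples concern particular subdomains of $\C^2$. They
leave open which domains can occur, and whether sheets are still forced to
collapse. Let $\Delta$ be the unit disc. The following is Question 7.1 in
\cite{iv3}.

\begin{IvQ}
Let $D$ be the two-sheeted cover of $\Delta^2\setminus\R^2$. Is there a
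holomorphic or meromorphic mapping from $D$ to a compact complex manifold
$X$ which separates points?
\end{IvQ}

It is observed in \cite{iv3} that such an $X$ has no plurinegative metric
form, so that $\dim X\geq3$. In a related direction, Nguy\^en
\cite[Question 2]{ng} asks what remains of the cross theorem for separately
holomorphic mappings when the target lacks the Hartogs extension property.

The purpose of this article is to show that the domain of existence of a
mapping into a compact complex manifold can be prescribed, within a large
class of Riemann domains which are neither pseudoconvex nor schlicht in
general. In particular, Ivashkovich's question has a positive answer, and
no cross theorem is valid for all compact targets. We know of no earlier
result in which the domain is prescribed.

The proof combines two constructions. One is arithmetic and is modeled on
the surfaces of Inoue \cite{in} and the manifolds of Oeljeklaus and Toma
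\cite{ot}. The other produces closed affine manifolds. It borrows from the
intersections of quadrics of L\'opez de Medrano--Verjovsky \cite{lv} and
Bosio--Meersseman \cite{bm}, from the nested sets of De Concini--Procesi
\cite{dp}, and from Guillemin's potential \cite{gu}. The idea of closing up
a flat manifold by reflections goes back to Davis \cite{da}, and was used
in conformal geometry by Kapovich \cite{kap}. We prove all that is needed
from these constructions.

\section{Statement of the main result and outline of the proof}

We first fix the terminology.

\subsection{Domains of existence}
A {\it Riemann domain} over a complex manifold $M$ is a connected Hausdorff
space $D$ with a local homeomorphism $\pi:D\to M$. It carries the complex
structure for which $\pi$ is locally biholomorphic. Sections are always
continuous. Two sections over a connected set agree either everywhere or
nowhere. An {\it embedding} is a holomorphic immersion which is a
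homeomorphism onto its image.

\begin{defi}\label{def_existence}
Let $f:D\to X$ be a holomorphic mapping into a compact complex manifold. We
call $D$ the domain of existence of $f$ if the following hold.
\begin{itemize}
\item[(E1)] $f$ is injective on each fiber of $\pi$.
\item[(E2)] Let $U\subset M$ be a coordinate ball, $p\in\pi^{-1}(U)$, and
let $g$ be a meromorphic mapping from $U$ to $X$ with $g\circ\pi=f$ near
$p$. Then $\pi$ has a section over $U$ passing through $p$.
\end{itemize}
\end{defi}

So distinct points of $D$ give distinct germs, and meromorphic continuation
of these germs yields no further ones.

\subsection{Polyhedral Riemann domains}
A {\it Hermitian function} on $M$ is a function of the form
\begin{equation}\label{eq_hermitian}
x=\sum_{k=1}^d|F_k^+|^2-\sum_{k=1}^d|F_k^-|^2,\qquad
F_k^{\pm}\in\mathcal O(M).
\end{equation}
Since $4\Re(F\overline G)=|F+G|^2-|F-G|^2$, every real polynomial on $\C^n$
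is a Hermitian function.

A {\it face} of $\R^s$ is one of the $3^s$ sets obtained by prescribing the
sign ($-$, $0$ or $+$) of each coordinate. An {\it open cone} is a set
\[
\{\xi\in\R^s:\ \epsilon_j\xi_j>0\ \text{for all}\ j\in J\},
\]
where $J\subset\{1,\dots,s\}$ and $\epsilon_j=\pm1$. We call $J$ its {\it
index set}.

\begin{defi}\label{def_polyhedral}
An orthant complex over $\R^s$ is a Hausdorff space $S$ with a continuous
map $\xi:S\to\R^s$ and a finite cover by open sets, called charts, each of
which is mapped homeomorphically onto an open cone.

A Riemann domain over $M$ is polyhedral if it is isomorphic to a connected
component of
\[
x^{\ast}S:=\{(z,r)\in M\times S:\ x(z)=\xi(r)\},\qquad \pi(z,r):=z,
\]
for some orthant complex $S$ over $\R^s$ and some $s$-tuple
$x=(x_1,\dots,x_s)$ of Hermitian functions.
\end{defi}

No transversality is required of the $x_j$. Here is the basic example. Put
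\[
x:=(\Im z_1,\ \Im z_2,\ 1-|z_1|^2,\ 1-|z_2|^2),
\]
and let $S$ be the connected double cover of
$(\R^2\setminus\{0\})\times(0,\infty)^2$. The latter set is a union of four
open cones, so $S$ is an orthant complex. The space $x^{\ast}S$ is the
two-sheeted cover of $\Delta^2\setminus\R^2$.

\subsection{The main result and the plan of its proof}

\begin{MainThm}
Let $D$ be a polyhedral Riemann domain over a Stein manifold. Then there
are a compact complex manifold $X$ and a holomorphic embedding $f:D\to X$
such that $D$ is the domain of existence of $f$.
\end{MainThm}

By the example above, Ivashkovich's question has a positive answer, with an
injective mapping. We record two further consequences.

\begin{cor}\label{cor_semialg}
Every semialgebraic domain in $\C^n$ is the domain of existence of an
embedding into a compact complex manifold. This holds in particular for
Hartogs figures, and for crosses $(A\times G)\cup(G'\times B)$, where
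$A\subset G'$ and $B\subset G$ are nonempty semialgebraic domains.
\end{cor}

\begin{cor}\label{cor_immersion}
Let $V$ be a connected complex manifold which admits a holomorphic
immersion into some $\C^n$, for instance a Riemann domain over a Stein
manifold. Then every relatively compact open subset of $V$ embeds in a
compact complex manifold.
\end{cor}

The manifold $X$ in the Main Theorem has large dimension, and we do not
know the optimal one in general. If one only wants to separate the sheets
in Ivashkovich's example, then the lower bound $3$ is attained.

\begin{theorem}\label{thm_threefold}
For $k\geq2$ let $D_k$ be the connected $k$-sheeted cover of
$\C^2\setminus\R^2$. There are a compact complex threefold $Z$ and a
holomorphic mapping $D_k\to Z$ which is injective on each fiber of
$D_k\to\C^2$.
\end{theorem}

The proof of the Main Theorem has three steps. In Section 3 we build a
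complex manifold $Y$ with a proper map to $\R$, through which Hermitian
functions factor holomorphically. A dilation of $\R$ lifts to an
automorphism of $Y$. Section 4 contains the central step, which is purely
real. Any orthant complex is placed in a manifold spread over some $\R^N$,
on which a group of diagonal dilations acts with compact quotient. In
Section 5 we pull $Y^N$ back to this manifold and pass to the quotient. The
resulting mapping cannot be continued because, at the boundary of $D$, its
lift leaves every compact set in the direction of the dilations.

\section{Preparatory results}

\subsection{A complex manifold over the real line}
Let $\alpha>1$ be the real root of $t^3-t-1$, let $\beta$ be a nonreal
root, and put $\lambda:=\alpha^2$. The number $\alpha$ is a unit of
$\Z[\alpha]$. The homomorphisms $\alpha\mapsto\alpha$ and
$\alpha\mapsto\beta$ embed $\Z[\alpha]$ as a lattice in $\R\times\C$.

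\begin{prop}\label{prop_block}
For every $d\geq1$ there are a complex manifold $Y$, a proper continuous
surjection $h:Y\to\R$ and a holomorphic automorphism $T$ of $Y$ such that:
\\
1) $h\circ T=\lambda h$;\\
2) for every complex manifold $M$ and every function $x$ of the form
\eqref{eq_hermitian}, there is a holomorphic mapping $G:M\to Y$ with
$h\circ G=x$.
\end{prop}

\begin{proof}
On $\C^{2d}$ consider the Hermitian form
\[
\langle w,w'\rangle:=\sum_{k\leq d}w_k\overline{w'_k}
-\sum_{k>d}w_k\overline{w'_k}.
\]
Identify $\C^{2d}$ with $\R^{4d}$ by real and imaginary parts. Then
$\omega(b,b'):=\Im\langle b,b'\rangle$ is a skew bilinear form with integer
coefficients. For a commutative ring $A$, let $H(A)$ be the Heisenberg
group $A^{4d}\times A$ with the product
\[
(b,c)(b',c'):=(b+b',\ c+c'+2\omega(b,b')).
\]
A direct computation shows that
\[
(b,c)\cdot(w,t):=\big(w+b,\ t+c+2i\langle w,b\rangle
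+i\langle b,b\rangle\big)
\]
defines an action of $H(\R)$ on $\C^{2d}\times\C$ by holomorphic maps. It
preserves the function $h_0(w,t):=\langle w,w\rangle-\Im t$ and is simply
transitive on each level set.

Let $H(\C)$ act on itself by left translations. Then
$\mathbf H:=H(\R)\times H(\C)$ acts by holomorphic maps on
$E:=(\C^{2d}\times\C)\times H(\C)$. The map
\[
\mathbf H\times\R\to E,\qquad (g,g',r)\mapsto(g\cdot(0,-ir),g'),
\]
is an equivariant diffeomorphism under which $h_0$ becomes $r$. Since
$\Z[\alpha]$ is a lattice in $\R\times\C$, the group
$\Gamma:=H(\Z[\alpha])$ is discrete and cocompact in $\mathbf H$. Hence
$Y:=\Gamma\backslash E$ is a complex manifold, diffeomorphic to
$(\Gamma\backslash\mathbf H)\times\R$, and $h_0$ induces a proper
surjection $h:Y\to\R$.

The automorphism
$(w,t,b',c')\mapsto(\alpha w,\alpha^2t,\beta b',\beta^2c')$ of $E$
conjugates the element $(b,c)$ of $\Gamma$ into $(\alpha b,\alpha^2c)$. As
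$\alpha$ is a unit, it normalizes $\Gamma$ and descends to an automorphism
$T$ of $Y$. It multiplies $h_0$ by $\alpha^2$, which gives Part 1).

For Part 2), let $G(z)$ be the class of the point $(w(z),0,e)$, where
$w:=(F_1^+,\dots,F_d^+,F_1^-,\dots,F_d^-)$ and $e$ is the identity of
$H(\C)$.
\end{proof}

\subsection{Two classes of polyhedral domains}

\begin{lem}\label{lem_semialg}
Every semialgebraic domain in $\C^n$ is polyhedral.
\end{lem}

\begin{proof}
By the finiteness theorem \cite[Theorem 2.7.2]{bcr}, an open semialgebraic
set is a finite union of sets $\{x_j>0:\ j\in J_i\}$, where
$x_1,\dots,x_s$ are real polynomials. Take for $S\subset\R^s$ the union of
the open cones $\{\xi_j>0:\ j\in J_i\}$.
\end{proof}

\begin{lem}\label{lem_balls}
Every compact subset $K$ of a Riemann domain $\pi:\mathcal T\to\C^n$ is
contained in a polyhedral subdomain.
\end{lem}

\begin{proof}
We may enlarge $K$ so that it is connected. Choose $r>0$ such that through
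each $c\in K$ there is a section over the ball $B(\pi(c),3r)$. By
compactness there are finitely many such sections $\theta_i$ over
$B(a_i,3r)$, $1\leq i\leq s$, with $\theta_i(a_i)\in K$ and
\[
K\subset D:=\bigcup_i\theta_i(B(a_i,r)).
\]
The open set $D$ is connected. Write $i\sim j$ if $|a_i-a_j|\leq2r$ and
$\theta_i=\theta_j$ on $B(a_i,3r)\cap B(a_j,3r)$. Suppose that
$a_i,a_j,a_k$ have mutual distances at most $2r$. Then all three sections
are defined at $a_i$, so
\begin{equation}\label{eq_trans}
i\sim j\ \text{and}\ j\sim k\quad\Longrightarrow\quad i\sim k.
\end{equation}

Put $x_i(z):=r^2-|z-a_i|^2$. Let $\Omega$ be the complement in $\R^s$ of
the union of the closed sets $\{\xi_i\geq0,\ \xi_j\geq0\}$, taken over all
pairs with $|a_i-a_j|>2r$. Then $x(\C^n)\subset\Omega$. Each set
$\Omega_i:=\{\xi\in\Omega:\xi_i>0\}$ is open and is a union of faces. Such
a set contains, with each face $F$, all faces having $F$ in their closure.
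It is therefore a finite union of open cones.

In the disjoint union of the $\Omega_i$, glue $\Omega_i$ to $\Omega_j$
along $\Omega_i\cap\Omega_j$ whenever $i\sim j$. By \eqref{eq_trans} and
the definition of $\Omega$, this is an equivalence relation. Let $S$ be the
quotient. Two distinct points of $S$ above the same $\xi$ come from
$\Omega_i$ and $\Omega_j$ with $i\not\sim j$, and these sets have disjoint
open images. Hence $S$ is Hausdorff, and it is an orthant complex. Finally,
$x^{\ast}S$ is obtained by gluing the balls $B(a_i,r)$ according to the
relation $\sim$, so it is isomorphic to $D$.
\end{proof}

\subsection{Meromorphic mappings on a ball}

\begin{lem}\label{lem_resolution}
Let $g$ be a meromorphic mapping from a ball $U$ to a compact complex
manifold. There is a proper modification $\mu:\widetilde U\to U$ with
connected fibers such that $\widetilde U$ is a simply connected manifold
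and $g\circ\mu$ is holomorphic.
\end{lem}

\begin{proof}
Let $\widetilde U$ be a desingularization of the graph of $g$, which exists
by Hironaka's theorem. Since $U$ is smooth, $\mu$ has connected fibers and
is biholomorphic over $U\setminus A$ for an analytic set $A$ of codimension
at least $2$. The set $U\setminus A$ is simply connected. Its fundamental
group maps onto that of $\widetilde U$, because $\mu^{-1}(A)$ is a proper
analytic subset of $\widetilde U$.
\end{proof}

\section{Part 1 of the proof: closing up an orthant complex}

This section is devoted to the following real statement. We write
$\one:=(1,\dots,1)\in\R^m$.

\begin{theorem}\label{thm_closing}
Let $\xi:S\to\R^s$ be an orthant complex. There are an integer $m$, a
compact smooth manifold $Q$ without boundary, a smooth map
$P:Q\to\R^{s+m}$, and linear forms $L_1,\dots,L_{s+m}$ on $\R^m$ with
integer coefficients, such that:\\
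1) the map
\[
\Phi:Q\times\R^m\to\R^{s+m},\qquad
\Phi_i(\mathbf q,u):=e^{L_i(u)}P_i(\mathbf q),
\]
is a local diffeomorphism;\\
2) there is a homeomorphism $\phi$ of $S$ onto
$\Sigma:=\Phi^{-1}(\R^s\times\{\one\})$ with $\Phi\circ\phi=(\xi,\one)$;\\
3) the $Q$-component of $\phi$ is a homeomorphism of $S$ onto an open
subset of $Q$.
\end{theorem}

\begin{proof}
The idea is to cut out of $S$ a tube around each missing face, sheet by
sheet, and to reflect in the new walls. We divide the proof into four
steps.

\smallskip\noindent
{\bf Step 1: Free and blocked sets.}

Give $S$ the smooth structure induced by $\xi$. Open cones are convex.
Hence two charts which meet agree over the whole intersection of their
cones. A {\it cell} is the part of a chart lying above one face. The cells
form a finite partition of $S$, and a chart which meets a cell contains it.

Let $q\in S$ and $\sigma\subset\{1,\dots,s\}$. We call $\sigma$ {\it free
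at $q$} if $q$ lies in a chart whose cone has index set disjoint from
$\sigma$. Otherwise $\sigma$ is {\it blocked at $q$}. Put
$Z(q):=\{j:\xi_j(q)=0\}$. The following is clear.
\begin{itemize}
\item[(F1)] Being free depends only on the cell of $q$, and is an open
condition on $q$. Subsets of free sets are free, and $Z(q)$ is free at $q$.
\end{itemize}
We also need a converse to openness.
\begin{itemize}
\item[(F2)] For all $q'$ close enough to $q$, if $\sigma\cup Z(q)$ is free
at $q'$, then $\sigma$ is free at $q$.
\end{itemize}
To see this, take $q'$ in a chart $W\ni q$, so close to $q$ that
$\xi_j(q)\xi_j(q')>0$ for $j\notin Z(q)$. Let $W'\ni q'$ be a chart whose
index set is disjoint from $\sigma\cup Z(q)$. Its cone contains $\xi(q')$,
and hence also $\xi(q)$. Since $W$ and $W'$ meet, they agree above
$\xi(q)$. So $q\in W'$, which proves (F2).

\smallskip\noindent
{\bf Step 2: Truncation.}

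Let $\mathcal R$ consist of the nonempty subsets of $\{1,\dots,s\}$ and one
more symbol $\infty$, which we declare to be blocked at every point. Put
$m:=2^s$ and index the coordinates of $\R^m$ by $\mathcal R$. Define
\[
\ell_\sigma:=\sum_{j\in\sigma}\xi_j^2-5^{|\sigma|},\qquad
\ell_\infty:=s\,5^{s+1}-\sum_{j=1}^s\xi_j^2 .
\]
Thus $\ell_\rho=\sum_jv_{\rho j}\xi_j^2+\mathrm{const}$ for
$\rho\in\mathcal R$, with $v_{\rho j}\in\{-1,0,1\}$. Fix a smooth
nondecreasing function $\chi$ on $\R$ with $\chi(t)=t$ for $t\leq1/2$ and
$\chi(t)=1$ for $t\geq1$. Put
\[
g_\rho(q):=\begin{cases}
\chi(\ell_\rho(q)),&\text{if $\rho$ is blocked at $q$},\\
1,&\text{otherwise},
\end{cases}
\]
and
\[
S_0:=\{q:\ g_\rho(q)\geq0\ \text{for all}\ \rho\},\qquad
S_+:=\{q:\ g_\rho(q)>0\ \text{for all}\ \rho\}.
\]

\smallskip\noindent
{\it Claim A. Each $q\in S_0$ has a neighborhood in $S$ on which
$g_\rho=\chi\circ\ell_\rho$ for all $\rho$ blocked at $q$, and $g_\rho=1$
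for all other $\rho$.}

For $\rho=\infty$ and for free sets this is clear from (F1). Let $\sigma$
be blocked at $q$. If $Z(q)\subset\sigma$, then $\sigma$ is blocked near
$q$ by (F2). Otherwise $\tau:=\sigma\cup Z(q)$ is strictly larger than
$\sigma$ and is blocked at $q$. Hence
\[
\ell_\sigma(q)=\ell_\tau(q)+5^{|\tau|}-5^{|\sigma|}>1 .
\]
Both $g_\sigma$ and $\chi\circ\ell_\sigma$ then equal $1$ near $q$. This
proves Claim A. In particular, the $g_\rho$ are smooth near $S_0$, and
$S_+$ is open.

\smallskip\noindent
{\it Claim B. The set $S_0$ is compact.}

Let $(q_\nu)$ be a sequence in $S_0$. As $\ell_\infty\geq0$ on $S_0$, we
may assume that all $q_\nu$ lie in one cell $e$ and that $\xi(q_\nu)$
converges to some $\xi^{\ast}$. Put $\sigma:=\{j:\xi_j^{\ast}=0\}$. If
$\sigma$ were blocked on $e$, then $\ell_\sigma(q_\nu)$ would tend to
$-5^{|\sigma|}<0$, which is impossible. So $e$ lies in a chart whose index
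set is disjoint from $\sigma$. The cone of this chart contains
$\xi^{\ast}$. Hence $q_\nu$ converges to a point $q\in S$, and
$Z(q)=\sigma$.

Let $\tau$ be a set which is blocked at $q$. By (F2), $\tau\cup\sigma$ is
blocked at $q_\nu$ for large $\nu$. Therefore
$\sum_{j\in\tau\cup\sigma}\xi_j(q_\nu)^2\geq5^{|\tau|}$, and in the limit
$\ell_\tau(q)\geq0$. Also $\ell_\infty(q)\geq0$. So $q\in S_0$, and Claim B
follows.

\smallskip\noindent
{\it Claim C. Let $q\in S_0$ and $\mathcal A(q):=\{\rho:g_\rho(q)=0\}$.
Then the vectors $(v_{\rho j}\xi_j(q))_{1\leq j\leq s}$,
$\rho\in\mathcal A(q)$, are linearly independent.}

Suppose that $\sigma,\tau\in\mathcal A(q)$ are sets, neither of which
contains the other. Then $\sigma\cup\tau$ is blocked at $q$, while
\[
\sum_{j\in\sigma\cup\tau}\xi_j(q)^2\leq5^{|\sigma|}+5^{|\tau|}
<5^{|\sigma\cup\tau|}.
\]
This contradicts $q\in S_0$. So the sets in $\mathcal A(q)$ form a chain.
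If $\infty\in\mathcal A(q)$, append the set $\{1,\dots,s\}$ to the chain;
its vector is the negative of the vector of $\infty$, and the corresponding
sum of squares is $s\,5^{s+1}>5^s$. Along the chain the sums
$\sum_{j\in\sigma}\xi_j(q)^2$ are positive and strictly increasing. Hence
each member contains an index $j$ with $\xi_j(q)\neq0$ which lies in no
earlier member. Claim C follows.

\smallskip\noindent
{\bf Step 3: The manifold $Q$ and the map $\Phi$.}

Define
\[
Q:=\{(q,y)\in S\times\R^m:\ y_\rho^2=g_\rho(q)\ \text{for all}\ \rho\},
\qquad P(q,y):=(\xi(q),y).
\]
The projection of $Q$ to $S$ is $S_0$. By Claims A and B, $Q$ is compact
and its equations are smooth near each of its points. Their differentials
are independent. Indeed, for $y_\rho\neq0$ the term $dy_\rho$ occurs in
exactly one of them. For $y_\rho=0$ we have
$dg_\rho=2\sum_jv_{\rho j}\xi_j\,d\xi_j$, and Claim C applies. So $Q$ is a
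compact $s$-dimensional manifold without boundary.

To the coordinate $\xi_j$ we attach the form
$L_j(u):=\sum_\rho v_{\rho j}u_\rho$, and to $y_\rho$ the form $-u_\rho$.
Thus
\[
\Phi(q,y,u)=\Big(\big(e^{L_j(u)}\xi_j(q)\big)_j,\
\big(e^{-u_\rho}y_\rho\big)_\rho\Big).
\]
A translation in $u$ composes $\Phi$ with an invertible diagonal matrix.
For Part 1) it therefore suffices to show that $d\Phi$ is injective where
$u=0$.

Let $(\dot\xi,\dot y,\dot u)$ be a tangent vector in the kernel. Then
\begin{equation}\label{eq_kernel}
\dot\xi_j=-\xi_jL_j(\dot u),\qquad \dot y_\rho=y_\rho\dot u_\rho .
\end{equation}
Put $\kappa_\rho:=\chi'(\ell_\rho(q))\geq0$ if $\rho$ is blocked at $q$,
and $\kappa_\rho:=0$ otherwise. By Claim A, tangency to $Q$ means that
$y_\rho\dot y_\rho=\kappa_\rho\sum_jv_{\rho j}\xi_j\dot\xi_j$. With
\eqref{eq_kernel} this becomes
\begin{equation}\label{eq_tangent}
y_\rho^2\dot u_\rho=-\kappa_\rho\sum_jv_{\rho j}\xi_j^2L_j(\dot u).
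\end{equation}
If $y_\rho=0$, then $\kappa_\rho=1$. So $\kappa_\rho=0$ implies
$y_\rho\neq0$, and then $\dot u_\rho=0$ by \eqref{eq_tangent}. Multiply the
remaining equations by $\dot u_\rho/\kappa_\rho$ and add them. We obtain
\[
\sum_{\kappa_\rho>0}\frac{y_\rho^2\dot u_\rho^2}{\kappa_\rho}
+\sum_j\xi_j^2L_j(\dot u)^2=0 .
\]
Consequently $\dot u_\rho=0$ for all $\rho\notin\mathcal A(q)$, and
$\xi_jL_j(\dot u)=0$ for all $j$. By Claim C, $\dot u=0$. Now
\eqref{eq_kernel} gives $\dot\xi=0$ and $\dot y=0$, which proves Part 1).

\smallskip\noindent
{\bf Step 4: Recovering $S$.}

A point $(q,y,u)$ lies in $\Sigma$ exactly when $y_\rho=e^{u_\rho}$ for all
$\rho$. Hence
\[
\iota(q):=\Big(q,\ \big(\sqrt{g_\rho(q)}\big)_\rho,\
\big(\tfrac12\log g_\rho(q)\big)_\rho\Big)
\]
is a diffeomorphism of $S_+$ onto $\Sigma$. The first $s$ components of
$\Phi(\iota(q))$ are
\begin{equation}\label{eq_Psi}
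\xi_j(q)\prod_\rho g_\rho(q)^{v_{\rho j}/2},\qquad 1\leq j\leq s.
\end{equation}
They have the same signs as the $\xi_j(q)$. Let $\Psi(q)$ be the point of
the cell of $q$ with coordinates \eqref{eq_Psi}. For each chart $W$, the
map $\Psi:S_+\to S$ sends $W\cap S_+$ into $W$. It is therefore smooth, and
it is a local diffeomorphism by Part 1).

We show that $\Psi$ maps $e\cap S_+$ bijectively onto $e$, for each cell
$e$. Let $I$ be the set of indices $j$ with $\xi_j\neq0$ on $e$. If $I$ is
empty, then $e$ is a point at which every set is free, and there is nothing
to prove. Otherwise use $t_j:=\xi_j^2$, $j\in I$, as coordinates on $e$.
The $\ell_\rho$ are affine functions of $t$, and $e\cap S_+$ is the bounded
convex open set
\[
\Pi:=\{t\in(0,\infty)^I:\ \ell_\rho(t)>0\
\text{for all $\rho$ blocked on $e$}\}.
\]
Every blocked set meets $I$, by (F1). So $\Pi$ contains the point all of
whose coordinates are $2\cdot5^s$. Put $\Lambda(t):=\int_0^t\log\chi$ for
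$t\geq0$, and
\[
\Theta(t):=\sum_{j\in I}(t_j\log t_j-t_j)
+\sum_{\rho\ \text{blocked on}\ e}\Lambda(\ell_\rho(t)).
\]
By \eqref{eq_Psi},
\[
\frac{\partial\Theta}{\partial t_j}=\log\big(\xi_j\circ\Psi\big)^2,
\qquad j\in I.
\]
The function $\Theta$ is continuous on $\overline\Pi$ and strictly convex,
since $\log\chi$ is nondecreasing. At each boundary point, its derivative
towards an interior point is $-\infty$. Hence, for every $b\in\R^I$, the
function $\Theta(t)-b\cdot t$ attains its minimum at a unique point, which
lies in $\Pi$. This says that $\nabla\Theta:\Pi\to\R^I$ is bijective, as
required.

Thus $\Psi$ is a diffeomorphism of $S_+$ onto $S$. The map
$\phi:=\iota\circ\Psi^{-1}$ satisfies Part 2). Its $Q$-component is a
homeomorphism onto the open subset of $Q$ where all $y_\rho$ are positive,
which gives Part 3).
\end{proof}

\section{Part 2 of the proof: the compact complex manifold}

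We now combine Theorem \ref{thm_closing} with Proposition
\ref{prop_block}. The base need not be Stein at this stage.

\begin{theorem}\label{thm_general}
Let $\pi:D\to M$ be a polyhedral Riemann domain over a complex manifold.
There are a compact complex manifold $X_0$ and a holomorphic mapping
$f_0:D\to X_0$ such that $D$ is the domain of existence of $f_0$, and
$(f_0,\pi):D\to X_0\times M$ is an embedding.
\end{theorem}

\begin{proof}
Let $D$ be a component of $x^{\ast}S$, with $S$ an orthant complex over
$\R^s$. Take $m,Q,L_i,\Phi,\Sigma,\phi$ from Theorem \ref{thm_closing} and
put $N:=s+m$. Choose $d$ so that all the $x_j$ have the form
\eqref{eq_hermitian}, and take $Y,h,T$ from Proposition \ref{prop_block}.
We also write $h$ for the product map $Y^N\to\R^N$.

\smallskip\noindent
{\bf Step 1: The target.}

Put
\[
\widetilde X:=\{(\mathbf q,u,\eta)\in Q\times\R^m\times Y^N:\
\Phi(\mathbf q,u)=h(\eta)\}.
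\]
Since $\Phi$ is a local homeomorphism, so is the projection
$\eta:\widetilde X\to Y^N$. We give $\widetilde X$ the complex structure
for which this projection is locally biholomorphic.

For $k\in\Z^m$ the numbers $L_i(k)$ are integers, and
$\Phi_i(\mathbf q,u+k\log\lambda)=\lambda^{L_i(k)}\Phi_i(\mathbf q,u)$.
Hence
\[
k\cdot(\mathbf q,u,\eta):=\Big(\mathbf q,\ u+k\log\lambda,\
\big(T^{L_i(k)}\eta_i\big)_{1\leq i\leq N}\Big)
\]
defines an action of $\Z^m$ on $\widetilde X$. Each $k$ covers an
automorphism of $Y^N$ and so acts holomorphically. The action is free and
properly discontinuous, as one sees on the coordinate $u$. Every orbit
meets the set where $u\in[0,\log\lambda]^m$. This set is compact, because
$Q$ is compact and $h$ is proper. Therefore $X_0:=\widetilde X/\Z^m$ is a
compact complex manifold. The coordinate $\mathbf q$ descends to a
continuous map $X_0\to Q$.

\smallskip\noindent
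{\bf Step 2: The mapping.}

Choose holomorphic mappings $G_j:M\to Y$ with $h\circ G_j=x_j$, and a point
$o\in Y$ with $h(o)=1$. Put $G:=(G_1,\dots,G_s,o,\dots,o):M\to Y^N$. For
$(z,r)\in D$ we have
\[
\Phi(\phi(r))=(\xi(r),\one)=(x(z),\one)=h(G(z)).
\]
So $\tilde f(z,r):=(\phi(r),G(z))$ defines a continuous map
$D\to\widetilde X$. It is holomorphic, since $\eta\circ\tilde f=G\circ\pi$.
Let $f_0$ be the induced mapping into $X_0$.

By Part 3) of Theorem \ref{thm_closing}, the point $r$ is a continuous
function of the image of $f_0(z,r)$ in $Q$. Thus $(f_0,\pi)$ is a
homeomorphism onto its image. It is an immersion because $\pi$ is one. In
particular (E1) holds.

\smallskip\noindent
{\bf Step 3: There is no continuation.}

Let $U$, $p$ and $g$ be as in (E2), for the mapping $f_0$. Take
$\mu:\widetilde U\to U$ from Lemma \ref{lem_resolution}. Choose a small
ball $U_0\subset U$ about $\pi(p)$ and a section $\theta_0$ over $U_0$
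through $p$, with $g=f_0\circ\theta_0$ on $U_0$. The set $\mu^{-1}(U_0)$ is
connected and $\widetilde U$ is simply connected. Hence $g\circ\mu$ has a
holomorphic lift $\hat g:\widetilde U\to\widetilde X$ such that
\[
\hat g=\tilde f\circ\theta_0\circ\mu\qquad\text{on}\ \mu^{-1}(U_0).
\]
On this open set $\eta\circ\hat g=G\circ\mu$. By the identity theorem the
same holds on all of $\widetilde U$.

Let $\gamma$ be the $(Q\times\R^m)$-component of $\hat g$. Then
\[
\Phi\circ\gamma=h\circ G\circ\mu=(x\circ\mu,\one),
\]
so $\gamma$ takes its values in $\Sigma$. By Part 2) of Theorem
\ref{thm_closing}, $\tilde r:=\phi^{-1}\circ\gamma$ is a continuous map
$\widetilde U\to S$ with $\xi\circ\tilde r=x\circ\mu$. The fibers of $\xi$
are finite and those of $\mu$ are connected, so $\tilde r$ is constant on
each fiber of $\mu$. As $\mu$ is proper and surjective,
$\tilde r=r\circ\mu$ for a continuous map $r:U\to S$.

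Now $z\mapsto(z,r(z))$ is a section of $x^{\ast}S$ over $U$ which extends
$\theta_0$. Its image is connected and contains $p$, so it lies in $D$.
This proves (E2).

If $X_0$ is disconnected, we replace it by the component containing
$f_0(D)$.
\end{proof}

\section{Proof of the Main Theorem and of the remaining results}

\begin{proof}[Proof of the Main Theorem]
Embed the Stein manifold $M$ as a closed submanifold of
$\C^k\subset\PP^k$. With $X_0$ and $f_0$ as in Theorem \ref{thm_general},
put $X:=X_0\times\PP^k$ and $f:=(f_0,\pi)$. Then $f$ is an embedding, so
(E1) holds. A meromorphic continuation of $f$ projects to one of $f_0$, so
(E2) holds too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_semialg}]
Apply Lemma \ref{lem_semialg} and the Main Theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_immersion}]
Let $j:V\to\C^n$ be a holomorphic immersion and let $\nu$ be its Euclidean
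normal bundle. The map $(v,w)\mapsto j(v)+w$ is a local diffeomorphism on a
connected open neighborhood $\mathcal T$ of the zero section of $\nu$. It
makes $\mathcal T$ a Riemann domain over $\C^n$, and the zero section is a
holomorphic embedding of $V$ in $\mathcal T$. By Lemma \ref{lem_balls},
every compact subset of $V$ lies in a polyhedral subdomain of
$\mathcal T$. That subdomain embeds in a compact complex manifold by the
Main Theorem.
\end{proof}

For the last proof we use twistor spaces. Let $B$ be an oriented Riemannian
$4$-manifold. Let $Z(B)\to B$ be the $2$-sphere bundle of orthogonal
complex structures on the tangent spaces which induce the given
orientation. If $B$ is conformally flat, then $Z(B)$ is a complex
threefold, and local conformal diffeomorphisms preserving the orientation
lift to local biholomorphisms \cite[Section 4]{ahs}. At a point $(b,J)$,
the complex structure of $Z(B)$ acts on the horizontal space as $J$. In
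particular, the standard complex structure $J_0$ of $\C^2$, being parallel,
is a holomorphic section $\C^2\to Z(\R^4)$.

\begin{proof}[Proof of Theorem \ref{thm_threefold}]
Write a point of $\C^2\setminus\R^2$ as $a+it(\cos\vartheta,\sin\vartheta)$
with $a\in\R^2$ and $t>0$. The Euclidean metric is
\[
|da|^2+dt^2+t^2d\vartheta^2
=t^2\Big(\frac{|da|^2+dt^2}{t^2}+d\vartheta^2\Big).
\]
Hence $D_k$ is conformally equivalent to
$\mathbb H^3\times(\R/2\pi k\Z)$, where $\mathbb H^3$ is hyperbolic space.
Choose a closed oriented hyperbolic $3$-manifold $B_0$ and put
$B:=B_0\times(\R/2\pi k\Z)$. This is a closed conformally flat manifold,
and the natural covering $c:D_k\to B$ is conformal. Orient $B$ so that $c$
preserves the orientation.

Let $Z:=Z(B)$, and define
\[
f(p):=\big(c(p),\ dc_p\circ J_0\circ dc_p^{-1}\big)\in Z,\qquad p\in D_k.
\]
Locally $f$ is the composition of the section $J_0$ with the lift of a
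conformal map, so it is holomorphic. The $k$ points of $D_k$ above a point
of $\C^2\setminus\R^2$ have distinct coordinates
$\vartheta\in\R/2\pi k\Z$. They therefore have distinct images in $B$, and
hence in $Z$.
\end{proof}

\end{document}
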